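\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Riesz factorization and sums of squares in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Riesz factorization $H^1=H^2\cdot H^2$ fails in the Paley--Wiener space: a generic integrable function of given exponential type is not a product of two square integrable functions of exponential type. For polynomials of degree $2n$ the factorization constant is at least $cn^{1/4}$, which answers a question of Baranov, Bessonov and Kapustin. A product is the same thing as a sum of two squares. We show that three squares suffice in a model space precisely when its inner function is one-component.
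\end{abstract}

\section{Introduction}

Write $H^p$ for the Hardy spaces of the unit disc $\D$. By a theorem of F.~Riesz, each $f\in H^1$ is a product $gh$ with $g,h\in H^2$ and $\|g\|_2\|h\|_2=\|f\|_1$. Given a nonconstant inner function $\theta$, consider the model space $K_\theta=H^2\ominus\theta H^2$. Since $g\mapsto \bar z\theta\bar g$ preserves $K_\theta$, the product of two functions of $K_\theta$ belongs to
$$
X_\theta:=H^1\cap \bar z^2\theta^2\,\overline{H^1}.
$$
We ask whether every function of $X_\theta$ arises in this way.

The natural setting for the question is the class of one-component inner functions, those for which $\{z\in\D:|\theta(z)|<C\}$ is connected for some $0<C<1$. It goes back to B.~Cohn \cite{C}. Its interest is that the corresponding model spaces inherit much of the theory of $H^2$, starting with the Carleson embedding theorem \cite{VT,A}. Other descriptions of the class are given in \cite{Be} and \cite{NR}, and C.~Bellavita and A.~Nicolau \cite{BN} extended them to bounded functions. A.~Baranov, R.~Bessonov and V.~Kapustin \cite{BBK} proved that, if $\theta$ is one-component, every $f\in X_\theta$ is a sum of four products of functions of $K_\theta$. Recently S.~Looi \cite{L} and P.~Ma \cite{M} proved that for any other $\theta$ even infinite sums of products are not enough.

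This leaves the case of a single product. For polynomials, A.~Volberg \cite{V} obtained four products with bounds independent of the degree, and it is asked in \cite[Section 1.3]{BBK} whether one product will do. Because of the identities
\begin{equation}\label{eq:sq}
gh=\Big(\frac{g+h}{2}\Big)^2+\Big(\frac{i(g-h)}{2}\Big)^2,\qquad g^2+h^2=(g+ih)(g-ih),
\end{equation}
the known results give eight squares, and Riesz factorization would give two.

Our main result gives the exact number in the basic example, the inner function with a single atom. Let $PW^p_a$ be the space of entire functions of exponential type at most $a$ which belong to $L^p(\R)$.

\begin{theorem}\label{th:PW}
Let $a>0$.
\begin{enumerate}[label=\alph*)]
\item Every $f\in PW^1_{2a}$ can be written as $f=g_1^2+g_2^2+g_3^2$, with $g_j\in PW^2_a$ and $\sum\|g_j\|_2^2\le C\|f\|_1$, where $C$ is an absolute constant.
\item The functions $f\in PW^1_{2a}$ of the form $f=gh$, with $g,h\in PW^2_b$ for some $b<\infty$, form a set of first category in $PW^1_{2a}$. In particular, two squares are not enough in a).
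\end{enumerate}
\end{theorem}

\noindent Taking Fourier transforms gives the following statement.

\begin{corollary}
There is a continuous, compactly supported function on $\R$, with integrable Fourier transform, which is not the convolution of two compactly supported functions of $L^2(\R)$.
\end{corollary}

\noindent Such a function cannot be positive definite, by the theorem of Boas and Kac \cite{BK}. Nor can it be $C^\infty$, by R.~Yulmukhametov's solution of the Ehrenpreis factorization problem \cite{Y}.

For quantitative statements we use the following constant.

\begin{defn}
The Riesz constant $R(\theta)\in[1,\infty]$ is the infimum of the numbers $A$ such that every $f\in X_\theta$ is a product $gh$ with $g,h\in K_\theta$ and $\|g\|_2\|h\|_2\le A\|f\|_1$.
\end{defn}

\noindent For $\theta=z^{n+1}$, the spaces $K_\theta$ and $X_\theta$ consist of the polynomials of degree at most $n$ and $2n$. The question in \cite{BBK} is whether $R(z^{n+1})$ is bounded. It has polynomial growth.

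\begin{theorem}\label{th:poly}
There are absolute constants $c,C>0$ such that
$$
c\,n^{1/4}\le R(z^{n+1})\le C\,n\log n,\qquad n\ge2 .
$$
\end{theorem}

\noindent Part a) of Theorem \ref{th:PW} is a case of the next characterization. It comes from combining \cite{BBK,L,M} with a theorem of real algebraic geometry due to Blekherman, Plaumann, Sinn and Vinzant \cite{BPSV}.

\begin{theorem}\label{th:three}
Let $\theta$ be a nonconstant inner function.
\begin{enumerate}[label=\alph*)]
\item If $f=\sum_k g_kh_k$ with $g_k,h_k\in K_\theta$ and $M=\sum_k\|g_k\|_2\|h_k\|_2<\infty$, then $f=\gamma_1^2+\gamma_2^2+\gamma_3^2$ with $\gamma_j\in K_\theta$ and $\sum\|\gamma_j\|_2^2\le M$.
\item The function $\theta$ is one-component if and only if every $f\in X_\theta$ is a sum of three squares of functions of $K_\theta$. In that case one can have $\sum\|\gamma_j\|_2^2\le C(\theta)\|f\|_1$.
\end{enumerate}
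\end{theorem}

\noindent By Theorem \ref{th:PW}, the number three cannot be lowered. Our last theorem extends the obstruction to other model spaces. Let $\Sigma(\theta)$ be the closure of the zero set of $\theta$ together with the support of its singular measure, and let $\spec(\theta)=\Sigma(\theta)\cap\partial\D$.

\begin{theorem}\label{th:model}
Let $\theta$ be a nonconstant inner function with $R(\theta)<A<\infty$.
\begin{enumerate}[label=\alph*)]
\item There is a constant $C(A)$, depending only on $A$, such that
$$
|\theta'(\xi)|\dist(\xi,\Sigma(\theta))\le C(A),\qquad \xi\in\partial\D\setminus\spec(\theta).
$$
\item Every isolated point of $\spec(\theta)$ is the tangential limit of a sequence of zeros of $\theta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:model}
Let $\theta$ be a nonconstant inner function. Then $R(\theta^n)\to\infty$ as $n\to\infty$. If $\spec(\theta)$ is finite and the zeros of $\theta$ lie in finitely many Stolz angles, then $R(\theta)<\infty$ if and only if $\theta$ is a finite Blaschke product.
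\end{corollary}

\noindent Two questions are not settled here: the exact order of growth in Theorem \ref{th:poly}, and whether $R(\theta)=\infty$ for every infinite dimensional model space.

Section 2 gathers the facts that we take from the literature and an elementary estimate. Section 3, the core of the paper, contains the proof of part b) of Theorem \ref{th:PW}. Polynomials are treated in Section 4. The remaining statements are proved in Section 5.

\section{Preliminary results}

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. In the first lemma, the direct statement is in \cite[Theorem 2.4 and Corollary 2.5]{BBK}. The converse follows from \cite[Theorem 2.4]{BBK} and the main theorem of \cite{L} or \cite{M}. Sections 3 and 4 do not depend on the first two lemmas.

\begin{lemma}\label{lem:weak}
If $\theta$ is one-component, every $f\in X_\theta$ is a sum $\sum g_kh_k$ with $g_k,h_k\in K_\theta$ and $\sum\|g_k\|_2\|h_k\|_2\le C(\theta)\|f\|_1$. Conversely, if every $f\in X_\theta$ is such a sum with $\sum\|g_k\|_2\|h_k\|_2<\infty$, then $\theta$ is one-component.
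\end{lemma}

\begin{lemma}[\cite{BPSV}, see also \cite{HS}]\label{lem:matrix}
Let $G$ be a symmetric $k\times k$ matrix with entries in $\R[x]$ which is positive semidefinite for every $x\in\R$. Then $G=Q^TQ$ for a $(k+1)\times k$ matrix $Q$ with entries in $\R[x]$.
\end{lemma}

It is often convenient to work in the upper half-plane $\C_+$, where
$$
K_\theta=H^2\cap\theta\overline{H^2},\qquad X_\theta=H^1\cap\theta^2\overline{H^1}.
$$
If $\tau:\C_+\to\D$ is a M\"obius map, then $g\mapsto(g\circ\tau)\sqrt{\tau'}$ and $f\mapsto(f\circ\tau)\tau'$ carry the spaces of $\theta$ onto those of $\theta\circ\tau$. They respect products, and $R(\theta\circ\tau)=R(\theta)$. For $\theta=e^{2iaz}$ we have $K_\theta=e^{iaz}PW^2_a$ and $X_\theta=e^{2iaz}PW^1_{2a}$.

We recall two standard facts on an inner function $\theta$ in $\C_+$, see \cite{GMR}. First, $\theta$ extends meromorphically to $\C\setminus\spec(\theta)$, and
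\begin{equation}\label{eq:phase}
\frac{\theta'(z)}{i\theta(z)}=\nu_\infty+\int\frac{d\nu(w)}{(z-w)(z-\bar w)} .
\end{equation}
Here $\nu_\infty\ge0$, and $\nu$ is the singular measure of $\theta$ plus a mass $2\Im\lambda$ at each zero $\lambda$. Second, every $g\in K_\theta$ extends meromorphically to the same set. Its poles are among those of $\theta$, multiplicities included, and
\begin{equation}\label{eq:kernel}
|g(z)|^2\le\|g\|_2^2\,\frac{1-|\theta(z)|^2}{4\pi\Im z},\qquad z\notin\R .
\end{equation}

Finally, for a positive integer $N$ consider the even function
$$
W_N(y)=|y/N|^{N^2}e^{-(y^2-N^2)/2},\qquad y\in\R .
$$
It has two Gaussian peaks, at $\pm N$.

\begin{lemma}\label{lem:W}
We have $W_N(N+t)\le e^{-t^2/2}$ for $t>-N$, and $W_N(N+t)\to e^{-t^2}$ locally uniformly as $N\to\infty$.
\end{lemma}

\begin{proof}
The function $\log W_N$ and its derivative vanish at $N$, and $(\log W_N)''(y)=-1-N^2/y^2$.
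\end{proof}

\section{Factorization in the Paley--Wiener space}

We first study a limiting problem, for a polynomial times a Gaussian. If $f=gh$ and $u=\log|g/h|$, then $\max(|g|^2,|h|^2)=e^{|u|}|f|$. This motivates the next definition. For a nonzero polynomial $P$ put
$$
F_P(x)=|P(x)|e^{-x^2/2},\qquad \rho_P=F_P/\|F_P\|_{L^1(\R)} .
$$

\begin{defn}
Let $z_j$ be the zeros of $P$, repeated according to multiplicity. An $A$-splitting of $P$ with parameters $(\lambda,\beta)\in\R^2$ is a function
$$
u(x)=-\frac{\lambda x^2}{2}+\beta x+\gamma+\sum_j\varepsilon_j\log|x-z_j|,\qquad \gamma\in\R,\quad\varepsilon_j=\pm1,
$$
such that $\int_\R e^{|u|}\rho_P\,dx\le A$.
\end{defn}

\noindent The convergence of the integral forces $|\lambda|\le1$. Our aim is to find, for each $A$, a polynomial with no $A$-splitting. We begin with two polynomials which require different parameters. Each has two peaks of comparable mass, and the second has a simple zero in the middle of one of its peaks.

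\begin{lemma}\label{lem:pair}
For every $A$ there are polynomials $P_1,P_2$ which do not have $A$-splittings with the same parameters.
\end{lemma}

\begin{proof}
Let $N$ be a large integer, let $\eta=(\log N)/(2N)$, and take
$$
P_1(x)=x^{N^2},\qquad P_2(x)=(x+\eta)^{N^2}(x-N).
$$
The density $\rho_{P_1}$ is a multiple of $W_N$. With $y=x+\eta$, the density $\rho_{P_2}(x)$ is a multiple of $W_N(y)e^{\eta y}|y-\eta-N|$. Since $e^{\eta N}=\sqrt N$, Lemma \ref{lem:W} and dominated convergence give constants $c_1,c_2>0$ such that
\begin{equation}\label{eq:dens}
\rho_{P_1}(\pm(N+t))\to c_1e^{-t^2},\quad \rho_{P_2}(N+t)\to c_2|t|e^{-t^2},\quad \rho_{P_2}(-N-t)\to2c_2e^{-t^2},
\end{equation}
locally uniformly. In particular, both densities are bounded below on $I\cup(-I)$, where $I=[N+1,N+2]$.

Suppose that, for a sequence of values $N\to\infty$, there are $A$-splittings
\begin{align*}
u_1(x)&=-\lambda x^2/2+\beta x+\gamma_1+s_1\log|x|,\\
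u_2(x)&=-\lambda x^2/2+\beta x+\gamma_2+s_2\log|x+\eta|+\varepsilon\log|x-N|
\end{align*}
of $P_1$ and $P_2$. The coefficients depend on $N$, and $|\lambda|\le1$, $|s_i|\le N^2$, $\varepsilon=\pm1$. The lower bound for the densities gives
\begin{equation}\label{eq:L1}
\int_I\big(|u_i(x)|+|u_i(-x)|\big)\,dx=O(1),\qquad i=1,2 .
\end{equation}
As $u_1(x)-u_1(-x)=2\beta x$, we get $\beta=O(1/N)$. Next, $u_i''=O(1)$ on $I$, so (\ref{eq:L1}) shows that $u_i$ and $u_i'$ are $O(1)$ on $I$. Since $u_i'(N+1)=-\lambda N+s_i/N+O(1)$, it follows that
\begin{equation}\label{eq:s}
s_i=\lambda N^2+O(N),\qquad i=1,2 .
\end{equation}
Hence, for $x\in I$,
$$
u_2(x)-u_2(-x)=2\beta x+s_2\log\frac{x+\eta}{x-\eta}+\varepsilon\log\frac{x-N}{x+N}=(\lambda-\varepsilon)\log N+O(1).
$$
Comparing with (\ref{eq:L1}) we find that $\varepsilon\lambda\to1$.

By (\ref{eq:s}), $\varepsilon u_1''(N+t)\to-2$ locally uniformly. The values $u_1(N+1)$ and $u_1'(N+1)$ are bounded. So, along a subsequence, $\varepsilon u_1(N+t)\to b_0+b_1t-t^2$ for some real $b_0,b_1$. Fatou's lemma and (\ref{eq:dens}) give
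$$
A\ge\liminf\int_\R e^{-\varepsilon u_1}\rho_{P_1}\,dx\ge c_1\int_\R e^{-b_0-b_1t}\,dt=\infty ,
$$
which is absurd.
\end{proof}

The next step places any two polynomials at the two peaks of $W_N$, one as the mirror image of the other. The symmetry of $W_N$ forces them to be split with the same parameters.

\begin{lemma}\label{lem:double}
Suppose that every nonzero polynomial has an $A$-splitting. Then any two nonzero polynomials $P_1,P_2$ have $2A$-splittings with the same parameters.
\end{lemma}

\begin{proof}
Put $Q_i(t)=P_i(\sqrt2\,t)$. For a large integer $N$ define $\eta$ by
$$
e^{\eta N}|Q_2(-2N)|\,\|F_{P_1}\|_1=e^{-\eta N}|Q_1(-2N)|\,\|F_{P_2}\|_1 ,
$$
so that $\eta=O(N^{-1}\log N)$. Consider
$$
P(x)=y^{N^2}Q_1(y-N)\,Q_2(-y-N),\qquad y=x+\eta .
$$
In the variable $y$, the density $\rho(y)=\rho_P(y-\eta)$ is a multiple of
$$
W_N(y)\,e^{\eta y}\,|Q_1(y-N)Q_2(-y-N)| .
$$
By Lemma \ref{lem:W}, dominated convergence and the choice of $\eta$, each half-line carries half of the mass in the limit, and
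\begin{equation}\label{eq:dens2}
\rho(N+t)\to\frac{\rho_{P_1}(\sqrt2\,t)}{\sqrt2},\qquad \rho(-N-t)\to\frac{\rho_{P_2}(\sqrt2\,t)}{\sqrt2},
\end{equation}
locally uniformly.

Take an $A$-splitting of $P$. In the variable $y$ it reads
$$
u(y)=E(y)+\beta y+w_1(y-N)+w_2(-y-N),\qquad E(y)=-\frac{\lambda y^2}{2}+\gamma+s\log|y| .
$$
Here $|\lambda|\le1$, $|s|\le N^2$, and $w_i(t)=\sum\pm\log|t-\zeta|$, the sum being over the zeros $\zeta$ of $Q_i$. Passing to a subsequence, we may assume that $w_1$ and $w_2$ do not depend on $N$. The function $E$ is even, and $E'''(N+t)=O(1/N)$ for bounded $t$. Therefore, locally uniformly in $t$,
\begin{align*}
u(N+t)&=w_1(t)+\gamma_++(b+\beta)t-\kappa t^2+o(1),\\
u(-N-t)&=w_2(t)+\gamma_-+(b-\beta)t-\kappa t^2+o(1),
\end{align*}
where $b=E'(N)$, $\kappa=-E''(N)/2$ and $\gamma_\pm=E(N)\pm\beta N+O(\log N)$.

Fix a compact interval on which $Q_1Q_2$ does not vanish. By (\ref{eq:dens2}), the functions $u(\pm(N+t))$ are bounded in $L^1$ on this interval. Hence $\gamma_\pm$, $b\pm\beta$ and $\kappa$ are bounded. Since $\gamma_+-\gamma_-=2\beta N+O(\log N)$, we obtain $\beta\to0$.

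Along a further subsequence all these coefficients converge, and we use the same letters for their limits. By (\ref{eq:dens2}) and Fatou's lemma, the functions
$$
w_1(x/\sqrt2)+\gamma_++\frac{bx}{\sqrt2}-\frac{\kappa x^2}{2},\qquad w_2(x/\sqrt2)+\gamma_-+\frac{bx}{\sqrt2}-\frac{\kappa x^2}{2}
$$
are $2A$-splittings of $P_1$ and $P_2$. Both have parameters $(\kappa,b/\sqrt2)$.
\end{proof}

\noindent Lemma \ref{lem:pair}, applied with $2A$, and Lemma \ref{lem:double} give what we were looking for.

\begin{corollary}\label{cor:gauss}
For every $A$ there is a nonzero polynomial with no $A$-splitting.
\end{corollary}

The last lemma produces splittings from factorizations of analytic functions. It says that distant zeros can only contribute a quadratic polynomial to $\log|g/h|$.

\begin{lemma}\label{lem:transfer}
Let $P$ be a nonzero polynomial and let $r_n\to\infty$. Let $g_n,h_n,\psi_n$ be analytic on $D_n=\{|z|\le r_n\}$, with $g_nh_n=Pe^{\psi_n}$. Assume that, for some constants $A$ and $C$,
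\begin{enumerate}[label=(\roman*)]
\item $\Re\psi_n(x)\to-x^2/2$ locally uniformly on $\R$, and $\Re\psi_n\ge-Cr_n^2$ on $D_n$;
\item $|g_n|,|h_n|\le\exp(Cr_n^2)$ on $D_n$;
\item $\limsup\int_{-r_n}^{r_n}(|g_n|^2+|h_n|^2)\,dx\le A\|F_P\|_1$.
\end{enumerate}
Then $P$ has an $A$-splitting.
\end{lemma}

\begin{proof}
Along a subsequence, $g_n=Q_1e^{\alpha_n}$ and $h_n=Q_2e^{\beta_n}$, where $P=Q_1Q_2$ is a fixed factorization into polynomials and $\alpha_n,\beta_n$ are analytic on $D_n$. The moduli $|Q_i|$ are bounded below on $\partial D_n$. So (ii) and the maximum principle give $\Re\alpha_n,\Re\beta_n\le C'r_n^2$ on $D_n$. Their sum is at least $-Cr_n^2$, hence the harmonic function $\Re(\alpha_n-\beta_n)$ is $O(r_n^2)$ on $D_n$. Its third derivatives are then $O(1/r_n)$ on $\{|z|\le r_n/2\}$. Thus
$$
u_n:=\log|g_n/h_n|=\log|Q_1/Q_2|+q_n+o(1)
$$
locally uniformly on $\R$, where $q_n$ is a real polynomial of degree at most two.

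We have $e^{|u_n|}|g_nh_n|\le|g_n|^2+|h_n|^2$, and $|g_nh_n|\to F_P$ locally uniformly on $\R$. By (iii), the $q_n$ are bounded in $L^1$ on any compact interval free of zeros of $P$. So a subsequence converges to a polynomial $q$. By Fatou's lemma, $\log|Q_1/Q_2|+q$ is an $A$-splitting of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PW}, part b)]
For $k=1,2,\dots$ let
$$
S_k=\{f\in PW^1_{2a}:\ f=gh,\ \ g,h\in PW^2_k,\ \ \|g\|_2,\|h\|_2\le k\}.
$$
The set in the statement is $\bigcup S_k$. Each $S_k$ is invariant under real translations. By the weak compactness of the balls of $PW^2_k$, a function of $PW^1_{2a}$ which is the pointwise limit on $\R$ of a sequence in $S_k$ belongs to $S_k$. In particular $S_k$ is closed, and we must show that it has empty interior.

Suppose that $S_k$ contains the closed ball of centre $f_0$ and radius $\delta$. If $\|f\|_1=\delta$, then $f_0+f(\cdot-t)\in S_k$, and so $f_0(\cdot+t)+f\in S_k$, for every $t\in\R$. Letting $t\to\infty$ gives $f\in S_k$. Put $A=k^2/\delta$ and $L=k/(2a)$. By homogeneity and dilation, for every $\sigma>0$, every $f\in PW^1_\sigma$ factors as
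\begin{equation}\label{eq:control}
f=gh,\qquad g,h\in PW^2_{L\sigma},\qquad \|g\|_2^2,\ \|h\|_2^2\le A\|f\|_1 .
\end{equation}

Let $P$ be any nonzero polynomial. For $n\ge n_0=\deg P+2$ consider
$$
f_n(z)=P(z)\Big(\frac{\sin(z\sqrt{3/n})}{z\sqrt{3/n}}\Big)^n\in PW^1_{\sqrt{3n}} .
$$
Then $f_n\to Pe^{-z^2/2}$ locally uniformly. The inequality $|\sin w|/|w|\le(1+w^2/3)^{-1/2}$, $w\in\R$, gives $|f_n(x)|\le|P(x)|(1+x^2/n_0)^{-n_0/2}$. Hence $\|f_n\|_1\to\|F_P\|_1$.

Factor $f_n=g_nh_n$ as in (\ref{eq:control}) and take $r_n=\sqrt n$. Since $\sin w/w$ has no zeros in $|w|\le\sqrt3$, condition (i) of Lemma \ref{lem:transfer} holds. Condition (ii) follows from the estimate $|g(z)|\le\sqrt b\,\|g\|_2e^{b|\Im z|}$ for $g\in PW^2_b$. Condition (iii) holds with the constant $2A$. So every $P$ has a $2A$-splitting, contrary to Corollary \ref{cor:gauss}.
\end{proof}

\section{Factorization of polynomials}

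On the circle a single pair of peaks is enough, and the example is explicit. Let $m$ be normalized Lebesgue measure on $\partial\D$.

\begin{proof}[Proof of Theorem \ref{th:poly}]
We begin with the lower bound. We may assume that $k=n-1\ge2$. Define $\eta\in(0,1/10)$ and $M_\pm$ by
$$
M_\pm=2^k(1\pm\eta)^k,\qquad M_+=\sqrt k\,M_- .
$$
Let $P(z)=z^2+2\eta z+1=(z-\omega)(z-\bar\omega)$, and consider
$$
p(z)=(z-1)P(z)^k ,
$$
which has degree $2n-1$. We have $|P(\pm e^{ix})|=2|\cos x\pm\eta|$. Hence $|P(\pm e^{ix})|^k\le M_\pm e^{-ckx^2}$ for $|x|\le\pi/2$, with an absolute constant $c>0$. Taking the factor $z-1$ into account,
\begin{equation}\label{eq:p1}
\|p\|_1\lesssim\frac{M_+}{k}+\frac{M_-}{\sqrt k}=\frac{2M_-}{\sqrt k}.
\end{equation}

Let $p=qr$ with $q,r$ of degree at most $n$. We may assume that both are monic and that $q=(z-1)q_1$. Then $q_1$ and $r$ are monic divisors of $P^k$ whose degrees lie between $k-1$ and $k+1$. Any such divisor $D=(z-\omega)^j(z-\bar\omega)^l$ satisfies $|D(\xi)D(\bar\xi)|=|P(\xi)|^{j+l}$ on $\partial\D$. Therefore
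$$
|D(\pm e^{ix})|^2+|D(\pm e^{-ix})|^2\ge2|P(\pm e^{ix})|^{j+l}\gtrsim M_\pm,\qquad |x|\le k^{-1/2}.
$$
We use this for $r$ near the point $1$ and for $q_1$ near the point $-1$. It gives $\|r\|_2^2\gtrsim M_+/\sqrt k$ and $\|q\|_2^2\gtrsim M_-/\sqrt k$. By (\ref{eq:p1}),
$$
\|q\|_2\|r\|_2\gtrsim k^{1/4}\frac{M_-}{\sqrt k}\gtrsim k^{1/4}\|p\|_1 .
$$

For the upper bound we use an extremal choice of the kind that defines Fekete points. By compactness it suffices to treat a dense set of polynomials. Replacing a factor $z-w$ by $1-\bar wz$ does not change its modulus on $\partial\D$. So we may assume that $p$ is monic with $2n$ distinct zeros $z_j\in\overline\D$.

Divide the zeros into two sets $S,T$ of $n$ elements so that the product of the moduli of their Vandermonde determinants is maximal. Let $q$ and $r$ be the monic polynomials with zero sets $S$ and $T$. For $s\in S$ and $t\in T$ put $\alpha_s=|r(s)/q'(s)|$ and $\beta_t=|q(t)/r'(t)|$. Exchanging $s$ and $t$ multiplies the maximal quantity by $\alpha_s\beta_t/|s-t|^2$. Hence
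\begin{equation}\label{eq:swap}
\alpha_s\beta_t\le|s-t|^2 .
\end{equation}
Let $\alpha=\max\alpha_s$ and $\beta=\max\beta_t=\beta_{t_0}$. In the expansion
$$
\frac{r(z)}{(z-t_0)q(z)}=\sum_{s\in S}\frac{r(s)}{q'(s)(s-t_0)}\,\frac1{z-s}
$$
the coefficients have modulus at most $\sqrt{\alpha/\beta}$, by (\ref{eq:swap}). Since $|r|^2=|p|\,|r/q|$, we obtain
$$
\|r\|_2^2\le2\sqrt{\alpha/\beta}\;J,\qquad J:=\int_{\partial\D}\sum_j\frac{|p(\xi)|}{|\xi-z_j|}\,dm(\xi).
$$
By symmetry $\|q\|_2^2\le2\sqrt{\beta/\alpha}\,J$, so $\|q\|_2\|r\|_2\le2J$.

It remains to estimate $J$. For $\xi\in\partial\D$ and $\delta>0$ we have $|(1+\delta)\xi-z_j|^2\ge|\xi-z_j|^2+\delta^2$. As $p$ has degree $2n$, this gives
\begin{equation}\label{eq:growth}
\int_{\partial\D}|p(\xi)|\prod_j\Big(1+\frac{\delta^2}{|\xi-z_j|^2}\Big)^{1/2}dm\le\int_{\partial\D}|p((1+\delta)\xi)|\,dm\le e^{2n\delta}\|p\|_1 .
\end{equation}
Let $N(\xi,\delta)$ be the number of zeros with $|\xi-z_j|\le\delta$. The product in (\ref{eq:growth}) is at least $2^{N(\xi,\delta)/2}$. Jensen's inequality for the measure $|p|\,dm/\|p\|_1$ yields
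$$
\int_{\partial\D}N(\xi,\delta)\,|p(\xi)|\,dm\le6n\delta\|p\|_1 .
$$
Thus the terms of $J$ with $2^{l-1}/n<|\xi-z_j|\le2^l/n$ contribute at most $12n\|p\|_1$, and there are $O(\log n)$ relevant values of $l\ge1$.

Finally let $\delta=1/n$ and $N=N(\xi,\delta)$. For each of the $N$ remaining zeros, $\delta/|\xi-z_j|$ is at most $2^{-(N-1)/2}$ times the product in (\ref{eq:growth}). Since $N2^{-(N-1)/2}\le2$, these terms contribute at most $2e^2n\|p\|_1$. Hence $J\lesssim n\log n\,\|p\|_1$.
\end{proof}

\section{Sums of squares in model spaces}

In this section we work in the upper half-plane.

\begin{proof}[Proof of Theorem \ref{th:three} and of Theorem \ref{th:PW}, part a)]
We first prove part a) of Theorem \ref{th:three}. Normalizing so that $\|g_k\|_2=\|h_k\|_2$ and using (\ref{eq:sq}), we write $f=\sum\varphi_k^2$ with $\varphi_k\in K_\theta$ and $\sum\|\varphi_k\|_2^2\le M$.

Assume first that the sum is finite and that $\theta$ is a finite Blaschke product with zeros $\lambda_1,\dots,\lambda_n$. Then $K_\theta$ consists of the quotients $Q/E$, where $E=\prod(z-\bar\lambda_j)$ and $Q$ is a polynomial of degree less than $n$. Write $\varphi_k=(U_k+iV_k)/E$ with real polynomials $U_k,V_k$. Lemma \ref{lem:matrix} gives real polynomials $u_j,v_j$ such that
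$$
\sum_k\begin{pmatrix}U_k^2&U_kV_k\\ U_kV_k&V_k^2\end{pmatrix}=\sum_{j=1}^3\begin{pmatrix}u_j^2&u_jv_j\\ u_jv_j&v_j^2\end{pmatrix}.
$$
The diagonal entries show that $u_j,v_j$ have degree less than $n$. So the functions $\gamma_j=(u_j+iv_j)/E$ belong to $K_\theta$. They satisfy $\sum\gamma_j^2=\sum\varphi_k^2$, and $\sum|\gamma_j|^2=\sum|\varphi_k|^2$ on $\R$.

Now let $\theta$ be any Blaschke product, with partial products $\theta_n$. Let $\varphi_{k,n}$ be the orthogonal projection of $\varphi_k$ onto $K_{\theta_n}$. Then $\sum_{k\le n}\varphi_{k,n}^2\to f$ in $H^1$. By the previous case these sums equal $\sum_{j=1}^3\gamma_{j,n}^2$, with $\gamma_{j,n}\in K_\theta$ and $\sum_j\|\gamma_{j,n}\|_2^2\le M$. Weak convergence implies pointwise convergence in $\C_+$, so weak limits of the $\gamma_{j,n}$ along a subsequence give the required representation.

For general $\theta$, Frostman's theorem provides $w\in\D$ such that $B=(\theta-w)/(1-\bar w\theta)$ is a Blaschke product. Multiplication by $\sqrt{1-|w|^2}/(1-\bar w\theta)$ is a unitary map of $K_\theta$ onto $K_B$ (the Crofoot transform, see \cite{GMR}). This reduces the statement to the previous case.

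Part b) follows from a) and Lemma \ref{lem:weak}. Applied to the one-component function $e^{2iaz}$, it gives part a) of Theorem \ref{th:PW}. The constant does not depend on $a$, by dilation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:model}]
Suppose that a) fails. Given $\xi$ and $\delta=\dist(\xi,\Sigma(\theta))$, compose with the map $z\mapsto\xi(4+i\delta z)/(4-i\delta z)$. We obtain a sequence of inner functions $\theta$ in $\C_+$ with $R(\theta)<A$, with neither zeros nor singular mass in $\{|z|<1\}$, and with $N=|\theta'(0)|\to\infty$. We omit the index of the sequence.

By (\ref{eq:phase}), each Blaschke factor contributes at most $2$ to $N$. Moreover the singular factor has roots of all orders. So there are inner functions $\vartheta_1,\dots,\vartheta_M$, with $M\asymp N$, whose product divides $\theta$ and which satisfy
$$
\vartheta_j(0)=1,\qquad b_j:=|\vartheta_j'(0)|\in[200,202].
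$$
Write $\vartheta_j=e^{i\phi_j}$ in $\{|z|<1\}$, with $\phi_j(0)=0$. Formula (\ref{eq:phase}) gives $|\phi_j'(z)-b_j|\le b_j((1-|z|)^{-2}-1)$, and hence
\begin{equation}\label{eq:lin}
|\phi_j(z)-b_jz|\le2b_j|z|^2,\qquad|z|\le1/80 .
\end{equation}
In the same way, $|\theta'/\theta|\le2N$ on this disc.

Let $L$ be the integer part of $M^{1/4}$. Define $d\asymp N^{-1/2}$ by $4d^{-2}=\sum_{j>L}b_j^2$, and put
$$
\Phi(z)=\prod_{j\le L}\frac{\vartheta_j(z)-1}{ib_jz}\ \prod_{j>L}\frac{1+\vartheta_j(z)}2 .
$$
Fix a nonzero polynomial $P$ and let $f(z)=P(z/d)\Phi(z)$. On $\R$ we have $\vartheta_1\cdots\vartheta_M\overline\Phi=\Phi$. It follows that $f\in X_\theta$ as soon as $L\ge\deg P+2$.

For real $x$ with $|x|\le1/80$, the factors of the second product have modulus $\cos(\phi_j(x)/2)$, and $|\phi_j(x)|<\pi$. Since $Ld\to0$, estimate (\ref{eq:lin}) shows that $|\Phi(yd)|\to e^{-y^2/2}$ locally uniformly for $y\in\R$. We also have
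$$
|\Phi(x)|\le\exp\Big(2L|x|-\frac{x^2}{4d^2}\Big)\ \text{ if }|x|\le\frac1{80},\qquad |\Phi(x)|\le(100|x|)^{-L}\ \text{ if }|x|>\frac1{80}.
$$
As $(4/5)^L$ decays faster than any power of $d$, we conclude that $\|f\|_1/d\to\|F_P\|_1$.

Factor $f=gh$ with $g,h\in K_\theta$ and $\|g\|_2^2=\|h\|_2^2\le A\|f\|_1$. On the disc $|z|\le1/200$, every factor of $\Phi$ is bounded below by an absolute constant, by (\ref{eq:lin}). So $\log|\Phi|\ge-CN$ there. On the same disc $\big|\log|\theta(z)|\big|\le2N|\Im z|$, and (\ref{eq:kernel}) gives $|g|,|h|\le e^{CN}$. We can now apply Lemma \ref{lem:transfer} to $g(zd)$ and $h(zd)$, with radius $1/(200d)\asymp\sqrt N$. It shows that every $P$ has a $2A$-splitting, contrary to Corollary \ref{cor:gauss}. This proves a).

\medskip
The proof of b) uses a different obstruction: winding numbers are integers. Suppose that $0$ is an isolated point of $\spec(\theta)$ and that the zeros near $0$ lie in a Stolz angle. Constants may now depend on $\theta$ and $A$.

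By a), $|\theta'(x)|\lesssim1/|x|$ for small real $x$. By (\ref{eq:phase}), there is then no atom at $0$, and the number of zeros in $\{r\le|z|\le2r\}$ is bounded for small $r$. In particular the zeros accumulate at $0$.

The numbers $\log|\lambda|$, where $\lambda$ runs over the zeros near $0$, also have bounded gaps. Otherwise, at the midpoints $t$ of longer and longer gaps we would have
$$
\log\frac1{|\theta(ie^t)|}\lesssim e^t+\sum_\lambda e^{-|t-\log|\lambda||}\to0 .
$$
This is impossible, because $\theta$ is one-component by Lemma \ref{lem:weak}, and so $\limsup_{y\to0}|\theta(iy)|<1$ by \cite[Lemma 2.4]{BN}.

For a small fixed $c_0\in(0,1)$, choose very negative numbers $T_1<T_2$ at distance at least $2c_0$ from all the $\log|\lambda|$, with $\ell=T_2-T_1$ large. Let $\lambda_1,\dots,\lambda_n$ be the zeros with $t_j=\log|\lambda_j|\in(T_1,T_2)$, and let $\bar t$ be the mean of the $t_j$. Then
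$$
n\asymp\bar t-T_1\asymp T_2-\bar t\asymp\ell .
$$
Take any $\tau\in[T_1+2,(T_1+\bar t)/2]$, and consider
\begin{align*}
f(z)&=(z-ie^\tau)(z-ie^\sigma)^{2n-3}\prod_{j=1}^n(z-\bar\lambda_j)^{-2}\in X_\theta,\\
v(t)&=t+\max(t,\tau)+(2n-3)\max(t,\sigma)-2\sum_{j=1}^n\max(t,t_j).
\end{align*}
We choose $\sigma$ so that $(2n-3)(T_2-\sigma)=2n(T_2-\bar t)-\ell-(T_2-\tau)$. Then $\sigma=\bar t+O(1)$ and $v(T_1)=v(T_2)=:v_0$.

Let $\Omega$ be the union of the two annuli $\{|\log|z|-T_i|\le c_0\}$. If $|z|=e^t$, and $z$ is real or belongs to $\Omega$, then
\begin{equation}\label{eq:trop}
\log|zf(z)|=v(t)+O(1)+O(ne^{-|t-\sigma|}).
\end{equation}
Indeed, the error due to $\lambda_j$ is $O(e^{-|t-t_j|})$, and these errors have a bounded sum.

Let $\Delta(t)=\dist(t,\{T_1,T_2\})$. Outside $[T_1,T_2]$ we have $v=v_0-\Delta$. On $(T_1,\sigma)$ we have $v'(t)\le2-2\#\{j:t_j<t\}$, and on $(\sigma,T_2)$ we have $v'(t)=2\#\{j:t_j>t\}-1$. So $v\le v_0+C-c\Delta^2$ on $[T_1,T_2]$. The last term in (\ref{eq:trop}) is bounded unless $|t-\sigma|\le\log n$, and there it is negligible compared with $\Delta^2\asymp n^2$. Consequently
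$$
\|f\|_1\lesssim e^{v_0},\qquad |zf(z)|\asymp e^{v_0}\quad\text{on }\Omega .
$$

Factor $f=gh$ with $g,h\in K_\theta$ and $\|g\|_2^2=\|h\|_2^2\lesssim e^{v_0}$. By (\ref{eq:phase}), $|\theta'/\theta|\lesssim1/|z|$ on $\Omega$. Integrating along circles from the real axis gives $\big|\log|\theta(z)|\big|\lesssim|\Im z|/|z|$ there. Now (\ref{eq:kernel}) yields $|g|^2,|h|^2\lesssim e^{v_0}/|z|\asymp|gh|$ on $\Omega$. Hence $\log|g/h|=O(1)$ on $\Omega$.

At each $\bar\lambda_j$, both $g$ and $h$ must have a pole of the largest permitted order. So, between the two annuli, $g/h$ can have zeros or poles only at $ie^\sigma$ and at $ie^\tau$, where its order is $\varepsilon=\pm1$. Let $U(t)$ be the mean of $\log|g/h|$ on the circle $|z|=e^t$. By Jensen's formula, $U$ is continuous and piecewise linear on $[T_1-c_0,T_2+c_0]$. Its slopes are integers $s$, $s+\varepsilon$ and $s'$, and its corners are at $\tau$ and $\sigma$. Since $U=O(1)$ on $[T_i-c_0,T_i+c_0]$, the integers $s$ and $s'$ are bounded, and
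$$
O(1)=U(T_2)-U(T_1)=s(\bar t-T_1)+\varepsilon(\bar t-\tau)+s'(T_2-\bar t)+O(1).
$$
There is a bounded number of triples $(s,s',\varepsilon)$, so this confines $\tau$ to a set of bounded measure. But $\tau$ was an arbitrary point of an interval of length comparable to $\ell$. For large $\ell$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:model}]
Suppose that $R(\theta^n)<A$ for infinitely many $n$. By Lemma \ref{lem:weak} these powers are one-component, so there is a point $\xi\in\partial\D\setminus\spec(\theta)$, see \cite[Section 2]{BN}. Since $|(\theta^n)'(\xi)|=n|\theta'(\xi)|\to\infty$, this contradicts part a) of Theorem \ref{th:model}.

Under the hypotheses of the second statement, part b) shows that $R(\theta)<\infty$ forces $\spec(\theta)=\emptyset$, so $\theta$ is a finite Blaschke product. Conversely, for a finite Blaschke product every $f\in X_\theta$ is a product $gh$ with $g,h\in K_\theta$, by the fundamental theorem of algebra. The bound $\|g\|_2\|h\|_2\lesssim\|gh\|_1$ holds because $K_\theta$ is finite dimensional.
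\end{proof}

\end{document}
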